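\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{res}[thm]{Result}

\newcommand{\diam}{{\rm diam}}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.}\ }{\hfill$\Box$\medskip}

\begin{document}

\title{Girth, Pebbling, and Dominating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we give a short proof of the theorem of Czygrinow and Hurlbert
that there are Class 0 graphs on $n$ vertices with girth
$\Omega(\sqrt{\lg n})$.
We build the graph greedily so that it has many disjoint dominating trees,
and pebble along the tree that has the fewest empty vertices.
The proof is self-contained and uses neither random graphs nor any theorem
about connectivity.
We then iterate the idea to raise the girth to $\Omega(\lg n)$, which is the
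largest possible order.
\end{abstract}

%######################################################################
\section{Introduction}

\subsection{Pebbling}

A {\it configuration} $C$ on a connected graph $G$ places $C(v)\ge 0$ pebbles
on each vertex $v$.
We call $v$ {\it empty} if $C(v)=0$ and {\it occupied} otherwise.
A {\it move} takes two pebbles off some vertex and puts one on a neighbor.
The {\it pebbling number} $\pi(G)$ is the smallest $t$ such that, however $t$
pebbles are placed and whichever {\it root} vertex $r$ is named, some sequence
of moves ends with a pebble on $r$.
If $G$ has $n$ vertices then $\pi(G)\ge\max\{n,2^{\diam(G)}\}$, and $G$ is
{\it Class 0} when $\pi(G)=n$.
Complete graphs are Class 0, and so are cubes \cite{Chu}.
For more background see the surveys \cite{Hur,HurRec}.

Czygrinow, Hurlbert, Kierstead and Trotter \cite{CHKT} found a general
sufficient condition, which we quote only for comparison.

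\begin{res}\label{conn}
Every $2^{2d+3}$-connected graph of diameter at most $d$ is Class 0.
\end{res}

Throughout, $\lg$ is the logarithm to base 2.
A set $X$ of vertices {\it dominates} a set $Y$ if every vertex of
$Y\setminus X$ has a neighbor in $X$, and $X$ is {\it dominating} if it
dominates the whole vertex set.

\subsection{Results}

Hurlbert \cite{Hur} asked whether large girth prevents a graph from being
Class 0.
For $n\ge 3$, write $g_0(n)$ for the largest finite girth of a Class 0 graph
with exactly $n$ vertices.
Such a graph has diameter at most $\lg n$, so
\begin{equation}\label{upper}
g_0(n)\le 1+2\lg n\ .
\end{equation}
The main theorem of Czygrinow and Hurlbert \cite{CH} answers the question in
the negative: $g_0(n)\ge c\sqrt{\lg n}$ for some $c>0$ and all large $n$.
They delete the short cycles of a random graph, find a highly connected
subgraph by Mader's theorem, add edges until its diameter is small, and apply
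Result \ref{conn}.
All of the pebbling takes place in the proof of Result \ref{conn}, which is
a careful analysis of separators and disjoint paths by means of Menger's
theorem.
Since it passes to a subgraph, this method gives a graph on at most $n$
vertices, and in that form the bound is recorded in \cite{HurRec} as
$\lfloor\sqrt{(\lg n)/2+1/4}-1/2\rfloor$.

Our purpose is to prove their theorem directly.
We obtain the same leading term, on exactly $n$ vertices.

\begin{thm}\label{girth}
For every $n\ge 3$,
$$g_0(n)\ \ge\ \sqrt{(\lg n)/2}-4\ .$$
\end{thm}

The whole proof is in Section \ref{GirthProof}.
Its one new ingredient is Lemma \ref{class}, in which disjoint dominating
sets and the pigeonhole principle do the work of Result \ref{conn}.
That lemma starts, as \cite{CHKT} does, by comparing spare pebbles with empty
vertices.
Its estimate along a tree is a case of Hurlbert's Weight Function Lemma
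\cite{HurWFL}, which we reprove.
Dominating sets were used earlier to bound pebbling numbers by Chan and
Godbole \cite{CG}.
Keeping the girth large by joining only distant vertices is an idea of
Erd\H{o}s and Sachs \cite{ES}; see \cite{Cha} for a greedy version.

With a little more work, the same construction shows that (\ref{upper}) has
the right order of magnitude.
To our knowledge this is new.

\begin{thm}\label{sharp}
For all large $n$ there is a Class 0 graph on $n$ vertices with maximum
degree at most $140$ and finite girth at least $(\lg n)/165$.
Hence $g_0(n)\in\Theta(\lg n)$.
\end{thm}

We prove this in Section \ref{SharpProof}, which is not needed for Theorem
\ref{girth}.

%######################################################################
\section{Proofs}

\subsection{Proof of Theorem \ref{girth}}\label{GirthProof}

We use two lemmas, one to move the pebbles and one to build the graph.

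\begin{lem}\label{class}
Suppose that $G$ has $k=2^{d+2}$ pairwise disjoint dominating sets, each
inducing a connected subgraph of diameter at most $d$.
Then $G$ is Class 0.
\end{lem}

\begin{pf}
Let $C$ be a configuration of $|V(G)|$ pebbles, let $r$ be an empty root, and
let $z\ge 1$ be the number of empty vertices.
The numbers $C(v)-1$ sum to $0$ over all vertices, so they sum to $z$ over
the occupied ones.
One of the $k$ sets, say $X$, contains at most $z/k$ empty vertices.
In the subgraph induced by $X$, $r$ and the occupied vertices, take a
breadth-first spanning tree $T$ rooted at $r$.
By the hypothesis on $X$, each vertex $v$ of $T$ has depth $\ell(v)\le d+2$.

Working from the leaves toward the root, let each $v\ne r$ pass as many
pebbles as it can to its parent.
If $v$ has received $x$ pebbles, then it delivers
$\lfloor (x+C(v))/2\rfloor\ge x/2+(C(v)-1)/2$.
By induction, the number of pebbles that arrive at $r$ is at least
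$$\sum_{v\in V(T)\setminus\{r\}}\frac{C(v)-1}{2^{\ell(v)}}\ .$$
The occupied vertices contribute at least $z/2^{d+2}=z/k$ to this sum.
The other terms come from empty vertices of $X$, and total at least
$-z/(2k)$.
So the sum is positive, and $r$ receives a pebble.
\end{pf}

\begin{lem}\label{greedy}
Let $D,g\ge 2$ be integers, and let $F$ be a forest on $V$ with maximum
degree at most $D$.
Let $X_1,\dots,X_k\subseteq V$ be pairwise disjoint, and let
$Y_1,\dots,Y_k\subseteq V$ cover each vertex at most $D$ times.
Suppose that $|Y_i|\le D|X_i|$ and $|X_i|\ge(4D)^g$ for every $i$.
Then $F$ extends to a graph on $V$, with maximum degree at most $4D$ and no
cycle of length at most $g$, in which each $X_i$ dominates $Y_i$.
\end{lem}

\begin{pf}
Take the pairs $(i,v)$ with $v\in Y_i$ one at a time.
For each, choose a vertex $x\in X_i$ that has been chosen fewer than $2D$
times and whose current distance from $v$ is at least $g$ (possibly
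infinite), and add the edge $vx$.
This creates no cycle of length at most $g$, and no degree ever exceeds
$D+D+2D$.
A choice is always available: the first condition excludes at most
$|Y_i|/(2D)\le|X_i|/2$ vertices of $X_i$, and the second excludes at most
$\sum_{j=0}^{g-1}(4D)^j<(4D)^g/2\le|X_i|/2$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{girth}]
Let $s=\lceil\sqrt{(\lg n)/2}\,\rceil$.
If $s\le 7$ then $K_n$ suffices, so assume that $s\ge 8$.
Put $k=4^s$ and $N=\lfloor n/k\rfloor$.
Since $4^{(s-1)^2}<n\le k^s$, we have
$$(8k)^{s-5}\ =\ 2^{2s^2-7s-15}\ \le\ 4^{(s-1)^2-s}\ \le\ N\ \le\ k^{s-1}\ .$$
In a set $V$ of $n$ vertices take disjoint subsets $X_1,\dots,X_k$ of size
$N$.
Span each by a rooted tree of depth at most $s-1$ in which no vertex has more
than $k$ children.
As $n\le 2kN$, Lemma \ref{greedy} applies to this forest with $D=2k$,
$g=s-5$ and every $Y_i=V$.
It gives a graph of girth at least $s-4$ in which every $X_i$ is dominating.
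The girth is finite because all degrees are at least $k-1$, and the graph is
Class 0 by Lemma \ref{class} with $d=2s-2$.
\end{pf}

\subsection{Proof of Theorem \ref{sharp}}\label{SharpProof}

To keep the degrees bounded, we replace the single choice among $k$ sets by
repeated choices among $17$.
The sets shrink geometrically, as in the recursive construction of
superconcentrators \cite{Pip}, and the induction delivers two pebbles, as in
Chung's argument for cubes \cite{Chu}.

Let $n$ be large, $m=\lceil\log_{40}n\rceil$ and $N=\lfloor n/34^m\rfloor$.
Since $(40/34)^3<2$ and $1-\log_{40}34>1/23$, we have
\begin{equation}\label{sizes}
N^3\le 2^m\qquad\mbox{and}\qquad N\ge n^{1/23}\ .
\end{equation}
We index sets by the words $w$ of length $|w|\le m$ over $\{1,\dots,17\}$.
For the empty word, let $X_\emptyset=V$ be a set of $n$ vertices.
For the other words take pairwise disjoint sets $X_w\subseteq V$ of size
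$\lfloor n/34^{|w|}\rfloor$; there is room because
$\sum_{j\ge1}(17/34)^j=1$.
Span each $X_w$ with $|w|=m$ by a binary tree of depth at most $\lg N$.

For $|w|<m$ and $1\le i\le 17$, put $Y_{wi}=X_w$.
These sets cover each vertex at most $34$ times, and
$|Y_{wi}|<34(|X_{wi}|+1)\le 35|X_{wi}|$.
Lemma \ref{greedy}, with $D=35$ and $g=\lfloor\log_{140}N\rfloor$, extends
the binary trees to a graph $G$ on $V$ in which
$$X_{wi}\mbox{ dominates }X_w\quad\mbox{whenever }|w|<m
\mbox{ and }1\le i\le 17\ .$$
The degrees of $G$ lie between $16$ and $140$, so its girth is finite.
By (\ref{sizes}), the girth exceeds $\log_{140}N\ge(\lg n)/165$.

For a nonempty word $w$, let $H_w$ be the subgraph of $G$ induced by the
union of the sets $X_u$ for which $u$ begins with $w$, including $u=w$.
If $|w|<m$ then its vertices are partitioned among $X_w$ and
$H_{w1},\dots,H_{w17}$.
By downward induction on $|w|$, every $H_w$ is connected.

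\begin{lem}\label{two}
Let $w$ be a nonempty word, $a=2^{|w|+2}$ and $r\in X_w$.
Take a configuration on $H_w$ with $z$ empty vertices, and add $t>az$ pebbles
to $X_w$ in any way.
Then some sequence of moves within $H_w$ ends with at least two pebbles on
$r$.
\end{lem}

\begin{pf}
If $z=0$ then every vertex is occupied and some vertex now has at least two
pebbles.
We make one move along each edge of a path from that vertex to $r$.

So let $z\ge 1$, and use downward induction on $|w|$.
If $|w|=m$ then $t>4N^3$ by (\ref{sizes}), so some vertex of $X_w$ has more
than $4N^2$ pebbles.
This is enough, since its distance from $r$ in $H_w$ is at most $2\lg N$.

Now let $|w|<m$.
A vertex that gained $e$ pebbles holds at least $e/2$ disjoint pairs of
pebbles if it was occupied, and at least $(e-1)/2$ if it was empty.
Thus $X_w$ holds at least $(t-z)/2$ pairs.
Divide them as evenly as possible into two lots.
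Since $z\ge1$ and $a\ge 8$, the number of pairs in each lot is at least
$$\left\lfloor\frac{t-z}{4}\right\rfloor\ \ge\ \frac{t-z-3}{4}\
>\ \frac{(a-4)z}{4}\ \ge\ 2a\cdot\frac{z}{16}\ .$$
Of the $17$ graphs $H_{wi}$, the two with the fewest empty vertices have at
most $z/16$ each.
Give one lot to each of these two, moving every pair from its vertex to a
neighbor in the corresponding $X_{wi}$.
By induction, each of the two graphs can now gather two pebbles on a neighbor
of $r$ in its set $X_{wi}$.
The graphs are disjoint, so both can send a pebble to $r$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{sharp}]
It remains to show that $G$ is Class 0.
Let $C$ be a configuration of $n$ pebbles with an empty root $r$, and let
$p=\sum_v\lfloor C(v)/2\rfloor\ge 1$ be its number of pairs.
Then $C(v)$ is odd at exactly $n-2p$ vertices, and so even at exactly $2p$.
Hence, for some $1\le i\le 17$, the number $z$ of vertices of $H_i$ at which
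$C$ is even is at most $2p/17$.
Move every pair that lies outside the dominating set $X_i$ to a neighbor in
$X_i$.
Now $H_i$ carries the configuration $C\bmod 2$, which has $z$ empty vertices
there, together with at least $p>8z$ further pebbles on $X_i$.
By Lemma \ref{two} we can gather two pebbles on any vertex of $X_i$.
Since $X_i$ contains $r$ or a neighbor of $r$, we can reach $r$.
\end{pf}

%######################################################################
\section{Remarks}

Theorem \ref{sharp} cannot be obtained from graphs that satisfy the
hypothesis of Result \ref{conn}.
If such a graph has girth $g$, then its diameter is at least $(g-1)/2$, and
so its minimum degree is at least $2^{g+2}$.
Counting the vertices in a ball of radius $\lfloor(g-1)/2\rfloor$ then gives
$g\in O(\sqrt{\lg n})$.

We have made no effort to optimize the constants in Theorem \ref{sharp}, and
each of them suggests a problem.

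\begin{prob}
Does $g_0(n)/\lg n$ converge? If so, find the limit.
\end{prob}

\begin{prob}
Find the least $\Delta$ for which there are Class 0 graphs of maximum degree
at most $\Delta$ and arbitrarily large finite girth.
\end{prob}

%######################################################################
\end{document}
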